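\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Quadratic vector fields whose periodic orbits realise all links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector field on $\R^3$ is \textit{universal} if its periodic orbits realise every knot and link type. Ghrist proved that such fields exist, answering a question of Hirsch. We show that the least degree of a universal polynomial vector field is two, and that a non-empty open set of quadratic fields consists of universal ones. We also find a universal quadratic field that is divergence-free and tangent to the unit sphere, and is thus a steady Stokes flow in a ball. In both cases a strong twist reduces the return map to two transverse shears, and these contain the braid $\sigma_1\sigma_2^{-1}$.
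\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $V$ be a smooth vector field on $\R^3$. A periodic orbit of $V$ is a knot, and a finite set of periodic orbits is a link. All links in this paper are tame and unoriented.

\begin{definition}
The field $V$ is \textbf{universal} if every link is isotopic to a finite union of hyperbolic periodic orbits of $V$. It is \textbf{stably universal} if there is a compact set such that every smooth field sufficiently $C^1$-close to $V$ on this set is universal.
\end{definition}

Hirsch asked whether a single flow can contain all knots (see \cite{williams}), and Ghrist \cite{ghrist} showed that it can. Ghrist and Holmes \cite{gh} then found a piecewise linear differential equation that contains all links. By approximation there are universal polynomial fields of some degree. This leaves the problem of finding the least such degree. Degree one is impossible, and the standard models of quadratic chaos, the Lorenz template and the horseshoe, carry only closures of positive braids. To our knowledge no quadratic field was known to contain all knots. We give one.

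\begin{theorem}\label{thm:quadratic}
Let $K$ be sufficiently large, let $\kappa$ be sufficiently large in terms of $K$, and put $\varepsilon=K/\sqrt{\kappa}$. Then the system
\begin{equation}\label{eq:quadratic}
\dot x=z(x-\kappa y)+\varepsilon,\qquad
\dot y=z(\kappa x+y),\qquad
\dot z=1-x^2-y^2
\end{equation}
is stably universal.
\end{theorem}

The parameters do not depend on the link: one choice of $(\kappa,\varepsilon)$ gives all links at once. The proof uses no numerical computation, and it does not give explicit thresholds for $K$ and $\kappa$.

\begin{corollary}\label{cor:degree}
The least degree of a universal polynomial vector field on $\R^3$ is two. In the $30$-dimensional space of fields of degree at most two, the set of universal fields has non-empty interior.
\end{corollary}

Degree two also suffices for incompressible flows in a bounded region.

\begin{theorem}\label{thm:ball}
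For $K$, $\kappa$ and $\varepsilon$ as in Theorem \ref{thm:quadratic}, the field
\begin{equation}\label{eq:ball}
V(p)=(1-2|p|^2)\,a+(a\cdot p)\,p+\kappa z\,(-y,x,0),\qquad p=(x,y,z),\quad a=(\varepsilon,0,1),
\end{equation}
is stably universal, and all links occur inside the unit ball. This field is divergence-free, is tangent to the unit sphere and solves the steady Stokes equations.
\end{theorem}

Both theorems follow from one criterion. We use cylindrical coordinates $(\rho,z,\alpha)$, where $x+\rmi y=\rme^{\rho+\rmi\alpha}$, and consider systems of the form
\begin{equation}\label{eq:system}
\dot\rho=z+\varepsilon P\cos\alpha,\qquad
\dot z=g+\varepsilon Q\cos\alpha,\qquad
\dot\alpha=\kappa z+\varepsilon\Omega\sin\alpha,
\end{equation}
where $g$, $P$, $Q$ and $\Omega$ are fixed smooth functions of $(\rho,z)$.

\begin{theorem}\label{thm:main}
Suppose that $g(\rho,-z)=g(\rho,z)$ and that at some point $(\rho_c,0)$ we have
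\[
g=0,\qquad \frac{\partial g}{\partial\rho}<0,\qquad P>0.
\]
Then there is a $K_*$ such that, for every $K\geq K_*$ and all sufficiently large $\kappa$, the system \eqref{eq:system} with $\varepsilon=K/\sqrt\kappa$ is stably universal. Given a neighbourhood of the circle $\{\rho=\rho_c,\ z=0\}$, the thresholds can be chosen so that all links occur in it.
\end{theorem}

Section \ref{sec:motivation} recalls earlier work, including the theorem of Ghrist and Kin on which the proof relies. In Section \ref{sec:twisting} we compute the flow of \eqref{eq:system} for large $\kappa$, and in Section \ref{sec:shears} we study the periodic points of the resulting maps. Section \ref{sec:proof} proves Theorem \ref{thm:main} and deduces the other statements.

\section{Motivation: Knotted orbits of simple equations}\label{sec:motivation}

\subsection{Universal flows}
Birman and Williams \cite{bw1,bw2} introduced templates in order to study the knots formed by periodic orbits. They showed that every knot on the Lorenz template is the closure of a positive braid, so that the figure-eight knot, for example, does not occur. The same holds for the standard suspension of the horseshoe \cite{hw}. They also conjectured that the flow induced by the fibration of the figure-eight knot omits some knots.

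Ghrist \cite{ghrist} disproved this conjecture by constructing a template that carries every link; see also \cite{ghs,williams}. Ghrist and Holmes \cite{gh} found such a template near symmetric pairs of Shil'nikov homoclinic orbits and applied this to a piecewise linear model of an electric circuit. Theirs is the closest earlier result to Theorem \ref{thm:quadratic}. Our argument uses no equilibrium of the three-dimensional flow, and therefore does not require locating such homoclinic orbits.

In fluid mechanics, Etnyre and Ghrist \cite{eg} constructed a steady Euler flow containing all links for some Riemannian metric on $S^3$. Enciso and Peralta-Salas \cite{ep} realised any given link in a steady Euler flow on Euclidean space. The fields in Eq.~\eqref{eq:ball} belong to the family of quadratic Stokes flows in a ball whose chaotic streamlines were studied by Bajer and Moffatt \cite{bm}.

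\subsection{A braid that forces all links}
Let $D$ be a closed disc. We call an embedding of $D\times S^1$ in $\R^3$ \textit{standard} if the circles $\{u\}\times S^1$ are unknotted and have pairwise linking number zero.

Ghrist and Kin \cite{gk}, building on \cite{bw2,ghrist}, considered the link formed by a closed braid $\sigma_1^{\pm1}\cdots\sigma_{n-1}^{\pm1}$, in which both signs occur, together with its axis. They showed that every flow transverse to the fibration of its complement contains all links. We need only the case of three strands.

\begin{theorem}[Ghrist--Kin \cite{gk}]\label{thm:gk}
Let $w$ be a smooth vector field on a standardly embedded solid torus $D\times S^1$, tangent to the boundary and transverse to the discs $D\times\{\theta\}$. If the closed braid $\sigma_1\sigma_2^{-1}$ is an orbit of $w$, then every link is isotopic to a finite union of periodic orbits of $w$.
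\end{theorem}

The solid torus that we find in \eqref{eq:system} is far from invariant: most orbits leave it before completing one turn. Theorem \ref{thm:gk} therefore does not apply directly. In Section \ref{sec:shears} we complete the flow in a way that creates no new periodic orbits, apart from finitely many on the boundary.

\section{Twisting}\label{sec:twisting}

For large $\kappa$ the angle $\alpha$ turns quickly, and the perturbation in \eqref{eq:system} averages out except where $z=0$. The resulting jumps are an instance of scattering on a resonance, a well-known source of chaos in flows of this kind \cite{vnm}. To determine link types we need the jumps in the $C^1$-norm, and at all intermediate times. Throughout this section the hypotheses of Theorem \ref{thm:main} hold, $K>0$ is fixed and $\varepsilon=K/\sqrt\kappa$.

\subsection{Coordinates}
Consider the planar field $f(\rho,z)=(z,g(\rho,z))$. Its linearisation at $(\rho_c,0)$ is a centre, and the reflection $z\mapsto-z$ reverses its flow. Hence the nearby orbits are symmetric ovals. Each oval meets $\{z=0\}$ transversally in two points, an \textit{outer} turning point $(\rho_+,0)$ and an \textit{inner} turning point $(\rho_-,0)$. These are the maximum and the minimum of $\rho$ on the oval.

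Fix an oval $\Gamma$ so small that $P>0$ on it, and an annulus $\mathcal A$ of ovals around $\Gamma$. We regard $\rho_+$, $\rho_-$ and the width $h=\rho_+-\rho_-$ as smooth first integrals of $f$ on $\mathcal A$. The function $\rho_+-\rho$ is non-negative and vanishes at outer turning points, the map $\rho_+\mapsto\rho_-$ has negative derivative, and $h$ is even in $z$. This gives the first line below, and the second is obtained in the same way:
\begin{equation}\label{eq:turning}
\begin{aligned}
&d(\rho_+-\rho)=0,\quad h_\rho>0,\quad h_z=0,\quad g<0 &&\text{at outer turning points},\\
&d(\rho_--\rho)=0,\quad h_\rho<0,\quad h_z=0,\quad g>0 &&\text{at inner turning points}.
\end{aligned}
\end{equation}

Let $\theta:\mathcal A\to\R/2\Z$ be the time along the ovals, rescaled to period $2$, with $\theta=\tfrac12$ at outer turning points. By symmetry $\theta=\tfrac32$ at inner turning points. Lift $\alpha$ to a real variable and put
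\begin{equation}\label{eq:XY}
X=\alpha+\kappa(\rho_--\rho)-\tfrac{3\pi}{4}+2\pi N,\qquad
Y=\alpha+\kappa(\rho_+-\rho)+\tfrac{3\pi}{4}.
\end{equation}
Then $X-Y=-\kappa h+\text{const}$. We choose the integer $N=N(\kappa)$ so that $|X-Y|\leq\pi$ over $\Gamma$.

The functions $(X,Y,\theta)$ are coordinates on $\mathcal A\times\R$. Any given bounded set of values $(X,Y)$ is attained for large $\kappa$, and on it $h=h(\Gamma)+O(\kappa^{-1})$. Two triples describe the same point of $\R^3$ exactly when they differ by an integer multiple of $(2\pi,2\pi,0)$. Set
\[
B=[-2,2]^2,\qquad B^+=[-3,3]^2.
\]

\begin{proposition}\label{prop:standard}
For large $\kappa$ the coordinates $(X,Y,\theta)$ define a standard embedding of $B\times\R/2\Z$ in $\R^3$.
\end{proposition}

\begin{proof}
The map is injective because the sides of $B$ are shorter than $2\pi$. The isotopy
\[
(\rho,z,\alpha)\longmapsto(\rho,z,\alpha-\lambda\kappa\rho),\qquad 0\leq\lambda\leq1,
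\]
carries each circle $(X,Y)=\text{const}$ to an oval in a half-plane $\alpha=\text{const}$. Such ovals are unknotted and pairwise unlinked.
\end{proof}

\subsection{The flow over half a turn}
For large $\kappa$ the derivative $\dot\theta$ along \eqref{eq:system} is positive and bounded away from zero near $\Gamma$. For $j\in\{0,1\}$ and $s\in[0,1]$, let $\Phi_j^s$ be the map from $\{\theta=j\}$ to $\{\theta=j+s\}$ defined by the flow, written in the coordinates $(X,Y)$. Put
\begin{equation}\label{eq:k}
k_j=K\,P\,|h_\rho|\sqrt{2\pi/|g|}>0,
\end{equation}
evaluated at the outer turning point of $\Gamma$ for $j=0$ and at the inner one for $j=1$.

\begin{proposition}\label{prop:flow}
For large $\kappa$ the maps $\Phi_j^s$ are defined on $B^+$. As $\kappa\to\infty$,
\begin{equation}\label{eq:flow}
\begin{aligned}
\Phi_0^s(X,Y)&=\bigl(X+\re(c_0(s)\rme^{\rmi Y}),\ Y\bigr)+o(1),\\
\Phi_1^s(X,Y)&=\bigl(X,\ Y+\re(c_1(s)\rme^{\rmi X})\bigr)+o(1)
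\end{aligned}
\end{equation}
in $C^1(B^+)$, uniformly in $s$. The complex numbers $c_j(s)$ depend on $\kappa$, are bounded by a constant $C$ independent of $s$ and $\kappa$, and satisfy $c_j(1)=k_j$.
\end{proposition}

\begin{proof}
Let $j=0$. Parametrise $\Gamma$ by the solution $\gamma(t)=(\rho_0(t),z_0(t))$ of $f$ that passes the outer turning point at $t=0$. Let $I=[t_-,t_+]$ be a time interval on which $\theta(\gamma(t))$ increases from $0$ to $\tfrac54$. The only critical point of $\rho_0$ in $I$ is $t=0$, and $\ddot\rho_0(0)=g(\gamma(0))<0$.

Introduce $\xi=(\xi_1,\xi_2)$ and $\psi$ by
\[
(\rho,z)=\gamma(t)+\xi/\kappa,\qquad \alpha=\kappa(\rho_0(t)-\rho_0(0))+\psi.
\]
Since $\rho_+-\rho$ takes the value $\rho_0(0)-\rho_0(t)$ at $\gamma(t)$, Taylor's formula gives
\begin{equation}\label{eq:linear}
\begin{aligned}
Y&=\psi+d(\rho_+-\rho)_{\gamma(t)}\,\xi+\tfrac{3\pi}{4}+O(\kappa^{-1}),\\
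X&=Y-dh_{\gamma(t)}\,\xi+\text{const}+O(\kappa^{-1}),
\end{aligned}
\end{equation}
where the constant has modulus at most $\pi$. We start at time $t_-$ at the point with $\theta=0$ and $(X,Y)=u\in B^+$. The initial values of $\xi$ and $\psi$ are then bounded in $C^1(B^+)$, independently of $\kappa$. With $W=(P,Q)$, Eq.~\eqref{eq:system} becomes
\begin{equation}\label{eq:scaled}
\begin{aligned}
\dot\xi&=Df(\gamma)\,\xi+K\sqrt\kappa\;W(\gamma)\,\re\bigl(\rme^{\rmi\kappa(\rho_0(t)-\rho_0(0))}\rme^{\rmi\psi}\bigr)+O(\kappa^{-1/2}),\\
\dot\psi&=\xi_2+O(\kappa^{-1/2}).
\end{aligned}
\end{equation}
The error bounds in \eqref{eq:linear} and \eqref{eq:scaled} hold on bounded sets of $(\xi,\psi)$, together with their first derivatives in these variables.

To remove the large term, define
\[
A_\kappa(t)=K\sqrt\kappa\int_{t_-}^t W(\gamma(\tau))\,\rme^{\rmi\kappa(\rho_0(\tau)-\rho_0(0))}\,d\tau\in\mathbb C^2.
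\]
By van der Corput's lemma, $A_\kappa$ is bounded uniformly in $t$ and $\kappa$. By the stationary phase formula it converges, uniformly on compact subsets of $I\setminus\{0\}$, to
\[
A(t)=\begin{cases}0&\text{if }t<0,\\
K\sqrt{2\pi/|g(\gamma(0))|}\;\rme^{-\rmi\pi/4}\,W(\gamma(0))&\text{if }t>0.\end{cases}
\]
Both facts can be found in \cite[Chapter VIII]{stein}. In particular, $\int_I|A_\kappa-A|\,dt\to0$.

Put $\eta=\xi-\re(A_\kappa\rme^{\rmi\psi})$. Then \eqref{eq:scaled} is equivalent to
\begin{equation}\label{eq:eta}
\dot\eta=Df(\gamma)\,\xi+\im(A_\kappa\rme^{\rmi\psi})\,\xi_2+O(\kappa^{-1/2}),\qquad
\dot\psi=\xi_2+O(\kappa^{-1/2}),
\end{equation}
where $\xi$ stands for $\eta+\re(A_\kappa\rme^{\rmi\psi})$. Replace $A_\kappa$ by $A$, omit the error terms, and let $(\bar\eta,\bar\psi)$ be the continuous solution of the resulting system with the same initial values. On each side of $t=0$, the functions $\bar\xi=\bar\eta+\re(A\rme^{\rmi\bar\psi})$ and $\bar\psi$ solve the linear system
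\begin{equation}\label{eq:variation}
\dot{\bar\xi}=Df(\gamma)\,\bar\xi,\qquad \dot{\bar\psi}=\bar\xi_2.
\end{equation}
So this solution exists on all of $I$ and is bounded in $C^1(B^+)$. Gronwall's inequality, applied to \eqref{eq:eta} and then to its variational equation, gives $(\eta,\psi)=(\bar\eta,\bar\psi)+o(1)$. Here and below, $o(1)$ is meant in $C^1(B^+)$, uniformly in $t\in I$. It follows that
\begin{equation}\label{eq:correction}
\xi=\bar\xi+\re\bigl((A_\kappa-A)\rme^{\rmi\bar\psi}\bigr)+o(1).
\end{equation}

The quantities $d\rho_+\,\bar\xi$, $dh\,\bar\xi$ and $\bar\psi-\bar\xi_1$ are conserved by \eqref{eq:variation}. By \eqref{eq:turning}, the quantity $\bar\psi+d(\rho_+-\rho)\,\bar\xi$ equals $\bar\psi$ at $t=0$ and has no jump there. It is therefore constant on $I$. If $u=(X_0,Y_0)$, this gives $\bar\psi(0)=Y_0-\tfrac{3\pi}4+o(1)$. The quantity $dh\,\bar\xi$ jumps at $t=0$ by $\re(dh_{\gamma(0)}A(t_+)\,\rme^{\rmi\bar\psi(0)})$.

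Now insert \eqref{eq:correction} into \eqref{eq:linear}. The difference $A_\kappa-A$ is bounded and tends to zero uniformly outside any neighbourhood of $t=0$. In the terms that contain it we may therefore replace $\gamma(t)$ and $\bar\psi(t)$ by their values at $t=0$, at the cost of an error $o(1)$. We obtain
\begin{equation}\label{eq:time}
\begin{gathered}
X(t)=X_0+\re\bigl(c(t)\rme^{\rmi Y_0}\bigr)+o(1),\qquad Y(t)=Y_0+o(1),\\
c(t)=-\rme^{-3\pi\rmi/4}\,dh_{\gamma(0)}A_\kappa(t).
\end{gathered}
\end{equation}
For fixed $t>0$ we have $c(t)\to k_0$, by \eqref{eq:turning} and \eqref{eq:k}.

It remains to pass from $t$ to $\theta$. Let $t_s\in I$ be defined by $\theta(\gamma(t_s))=s$. Along our solutions $\theta=\theta(\gamma(t))+O(\kappa^{-1})$ in $C^1(B^+)$, and $\dot\theta$ is bounded away from zero. Hence $\theta$ reaches $s$ at a time $t_s+O(\kappa^{-1})$, again in $C^1(B^+)$. The time derivatives of $X$, $Y$ and $c$ are $O(\kappa^{1/2})$. Evaluating \eqref{eq:time} at this time therefore gives the first line of \eqref{eq:flow} with $c_0(s)=c(t_s)$, up to a further error $O(\kappa^{-1/2})$. Changing $c_0(1)$ by $o(1)$ makes it equal to $k_0$.

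For $j=1$ we use the inner turning point, add $2\pi N$ to $\psi$, and exchange the roles of $X$ and $Y$. The stationary phase factor is now $\rme^{\rmi\pi/4}$, we have $\bar\psi(0)=X_0+\tfrac{3\pi}{4}+o(1)$, and $Y=X+\kappa h+\text{const}$. The coefficient of $\rme^{\rmi X_0}$ therefore tends to $\rme^{\rmi\pi}KPh_\rho\sqrt{2\pi/|g|}$. This equals $k_1$, since $h_\rho<0$.
\end{proof}

\section{Alternating shears}\label{sec:shears}

By Proposition \ref{prop:flow}, the two half-turn maps are close to the shears
\[
S_0(X,Y)=(X+k_0\cos Y,\,Y),\qquad S_1(X,Y)=(X,\,Y+k_1\cos X).
\]
We write $|u|$ for the Euclidean norm on $\R^2$ and $\|u\|$ for the maximum norm. Two maps are \textit{$\delta$-close} if the supremum and the Lipschitz constant of their difference, measured in the maximum norm, are less than $\delta$.

\begin{definition}
Let $\Phi_0,\Phi_1:B^+\to\R^2$ be smooth maps. A \textbf{cycle} is a periodic sequence $(u_n)_{n\in\Z}$ in $B$ with $u_{n+1}=\Phi_{n\bmod 2}(u_n)$. Its \textbf{polygon} is the closed curve in $B\times\R/2\Z$ made of the straight segments from $(u_n,n)$ to $(u_{n+1},n+1)$.
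\end{definition}

\begin{proposition}\label{prop:shears}
There is a $k_*\geq40$ with the following property. For all $k_0,k_1\geq k_*$ there is a $\delta>0$ such that, if $\Phi_j$ is $\delta$-close to $S_j$ on $B^+$ for $j=0,1$, then
\begin{enumerate}
\item for any standard embedding of $B\times\R/2\Z$, every link is isotopic to the union of the polygons of finitely many cycles;
\item every cycle gives a hyperbolic periodic orbit of $\Phi_1\circ\Phi_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: A cycle whose polygon is the closed braid $\sigma_1\sigma_2^{-1}$.}
We use the anti-integrable limit of Aubry and Abramovici \cite{aa}. An orbit $(X_n,Y_n)$, $n\in\Z/3\Z$, of $S_1\circ S_0$ is a solution of the six equations
\begin{equation}\label{eq:three}
\cos Y_n=k_0^{-1}(X_{n+1}-X_n),\qquad \cos X_{n+1}=k_1^{-1}(Y_{n+1}-Y_n).
\end{equation}
For $k_0^{-1}=k_1^{-1}=0$ a solution is given by the three points
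\[
p_0=(-\tfrac\pi2,-\tfrac\pi2),\qquad p_1=(\tfrac\pi2,-\tfrac\pi2),\qquad p_2=(-\tfrac\pi2,\tfrac\pi2).
\]
It is non-degenerate, because the zeros of the cosine are simple. For large $k_0$ and $k_1$ the implicit function theorem gives a nearby non-degenerate solution. Equivalently, $1$ is not an eigenvalue of the derivative of $(S_1\circ S_0)^3$ along this orbit.

During the first half of the polygon, the strands near $p_0$ and $p_1$ change places along horizontal lines, while the third stays near $p_2$. By \eqref{eq:three}, the strand moving right has $Y>-\tfrac\pi2$ and the strand moving left has $Y<-\tfrac\pi2$. The exchange is thus a clockwise half-twist about the segment $p_0p_1$.

During the second half, the strands near $p_0$ and $p_2$ change places along vertical lines, while the third stays near $p_1$. The strand moving up has $X>-\tfrac\pi2$ and the strand moving down has $X<-\tfrac\pi2$. This is an anticlockwise half-twist about $p_0p_2$.

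The braid is a product of two half-twists of opposite signs about adjacent arcs, so it is conjugate to $\sigma_1\sigma_2^{-1}$. For small $\delta$ the orbit persists as a cycle of $(\Phi_0,\Phi_1)$ with the same braid.

\medskip
\textbf{Step 2: A flow on a solid torus.}
Fix a smooth function $\chi:\R^2\to[0,1]$ that equals $1$ near $B$ and has support in the interior of $B^+$. Put $\widetilde\Phi_j=S_j+\chi\cdot(\Phi_j-S_j)$. For small $\delta$ the maps
\[
(1-s)\,\mathrm{id}+s\,\widetilde\Phi_j,\qquad 0\leq s\leq1,
\]
are diffeomorphisms of $\R^2$, being compactly supported $C^1$-small perturbations of shears. Let $v_j^s$ be the time-dependent field that generates this isotopy. Its trajectories are the segments from $u$ to $\widetilde\Phi_j(u)$. Uniformly on $\R^2$ we have
\[
v_0^s=(k_0\cos Y,0)+O(\delta),\qquad v_1^s=(0,k_1\cos X)+O(\delta).
\]
Outside $B$ we replace these fields by a drift towards infinity:
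\[
w_0^s=\chi v_0^s-(1-\chi)\,(k_0|u|,0),\qquad
w_1^s=\chi v_1^s-(1-\chi)\,(0,k_1|u|).
\]
We run $w_0^s$ for $\theta\in[0,1]$ and $w_1^s$ for $\theta\in[1,2]$, taking $s$ to be an increasing function of $\theta$ that is flat at the ends of each interval. This defines a smooth field $w$ on $\R^2\times\R/2\Z$ with $\dot\theta=1$. Its periodic orbits inside $B\times\R/2\Z$ are exactly the polygons of cycles.

Write $u=\lambda^{-1}(\cos\beta,\sin\beta)$. Outside $B^+$ the field $w_0^s$ reads
\[
\lambda'=k_0\lambda\cos\beta,\qquad \beta'=k_0\sin\beta,
\]
and $w_1^s$ has the same form after a rotation by $\tfrac\pi2$. Let $D$ be the closed disc obtained by adding the circle $\lambda=0$ to $\R^2$. Then $w$ extends smoothly to $D\times\R/2\Z$ and is tangent to the boundary.

The return map of the boundary circle is an orientation-preserving analytic diffeomorphism. It maps the arc $\pi\leq\beta\leq\tfrac{3\pi}{2}$ into its interior, so it has a fixed point and is not the identity. All its periodic points are therefore fixed points, and there are finitely many of them.

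\medskip
\textbf{Step 3: Every periodic orbit of $w$ in $\R^2\times\R/2\Z$ lies over $B$.}
Up to a uniform error $O(\delta)$, the field $w_0^s$ equals the globally Lipschitz field
\[
(k_0F,0),\qquad F=\chi\cos Y-(1-\chi)|u|.
\]
Since $\cos Y<-\tfrac15$ for $1.8\leq|Y|\leq3$, we have
\begin{equation}\label{eq:drift}
F\leq-|Y|/15\qquad\text{whenever }|Y|\geq1.8.
\end{equation}
For small $\delta$, each trajectory of $w_0^s$ stays within $\tfrac1{40}$ of the trajectory of $(k_0F,0)$ with the same initial point, for $0\leq s\leq1$. We call the latter the comparison trajectory. Along it $Y$ is constant and $X$ is monotone. The same statements hold for $w_1^s$ with the coordinates exchanged.

Take a periodic orbit, and let $M$ be the maximum of $\|u\|$ over its points with integer $\theta$. Suppose that $M\geq1.9$. By symmetry we may assume that $|Y|=M$ at one of these points. This point is the beginning or the end of a trajectory of $w_0^s$, whose comparison trajectory has $|Y|\geq M-\tfrac1{40}\geq1.8$. By \eqref{eq:drift} and $k_0\geq40$, the coordinate $X$ changes along this part of the orbit by at least
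\[
\tfrac{40}{15}\bigl(M-\tfrac1{40}\bigr)-\tfrac1{40}>2M.
\]
This contradicts the definition of $M$. Hence $M<1.9$. Since comparison trajectories are monotone, $\|u\|\leq M+\tfrac1{20}<2$ on the whole orbit.

\medskip
\textbf{Step 4: All links occur.}
Extend the given embedding of $B\times\R/2\Z$ to a standard embedding of $D\times\R/2\Z$. By Steps 1 and 2, Theorem \ref{thm:gk} applies to $w$. Let $m$ be the number of periodic orbits on the boundary. Given a link $L$, apply the theorem to the split union of $m+1$ copies of $L$. At least one copy contains no boundary orbit. By Step 3 it consists of polygons of cycles, which proves (1).

\medskip
\textbf{Step 5: Hyperbolicity.}
If $u=(X,Y)$ and $\Phi_0(u)$ both lie in $B$, then $k_0|\cos Y|\leq4+\delta$, and hence $k_0|\sin Y|\geq36$. For small $\delta$, the derivative $D\Phi_0(u)$ therefore maps the cone $|dY|\geq|dX|$ into the cone $|dX|\geq|dY|$ and multiplies the maximum norm of its vectors by at least $30$. The derivative of $\Phi_1$ does the same with the cones exchanged. Both determinants lie between $\tfrac12$ and $2$.

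Along a cycle of length $2n$, the product of these derivatives thus has an eigenvalue of modulus at least $30^{2n}$. The other has modulus at most $15^{-2n}$. This proves (2).
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The proof}
Between the sections $\theta=0$ and $\theta=1$, an orbit of \eqref{eq:system} may leave the solid torus of Proposition \ref{prop:standard}. It remains to check that these excursions do not affect link types.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\mathcal A$ so that the region it sweeps out lies in the given neighbourhood. By \eqref{eq:k} there is a $K_*$ such that $k_0,k_1\geq k_*$ whenever $K\geq K_*$. Fix such a $K$, let $C$ be the constant of Proposition \ref{prop:flow}, and take $\delta$ as in Proposition \ref{prop:shears} with $(C+1)\delta<1$.

For all sufficiently large $\kappa$, the flow is transverse to the level sets of $\theta$, and each $\Phi_j^s$ is $\tfrac\delta2$-close to the corresponding shear in \eqref{eq:flow}. Fix such a $\kappa$. These statements concern the flow for a finite time on a compact set. Hence they remain true, with $\delta$ in place of $\tfrac\delta2$, for every smooth field $V$ that is sufficiently $C^1$-close to \eqref{eq:system} on a compact neighbourhood of this set. Let $\Phi_j^s$ now denote the maps of such a field $V$.

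Let $L$ be a link. Propositions \ref{prop:standard} and \ref{prop:shears}, applied to $\Phi_j=\Phi_j^1$, give finitely many cycles whose polygons form a link isotopic to $L$. These cycles determine hyperbolic periodic orbits of $V$. Over $j\leq\theta\leq j+1$, we deform the orbits to the polygons by means of the maps
\[
\Psi_j^{s,\tau}=(1-\tau)\,\Phi_j^s+\tau\bigl((1-s)\,\mathrm{id}+s\,\Phi_j^1\bigr),\qquad s=\theta-j,\quad 0\leq\tau\leq1.
\]
They do not depend on $\tau$ when $s=0$ or $s=1$, so the two halves fit together.

The map $\Psi_0^{s,\tau}$ is $\delta$-close to a shear $(X+\re(c\,\rme^{\rmi Y}),Y)$ with $|c|\leq C$, because this property is preserved by convex combinations. If $u=(X,Y)$ and $u'=(X',Y')$ are points of $B$ with the same image, then
\[
|Y-Y'|\leq\delta\|u-u'\|,\qquad |X-X'|\leq(C+1)\,\delta\|u-u'\|,
\]
and so $u=u'$. Moreover, the image of $B$ lies in the strip $|Y|<\pi$. No two distinct points of this strip differ by an integer multiple of $(2\pi,2\pi)$. Hence distinct strands remain disjoint in $\R^3$ throughout the deformation. For $j=1$ the same argument applies with the strip $|X|<\pi$.

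The deformation is therefore an isotopy of links, and the periodic orbits form a link isotopic to $L$.
\end{proof}

\subsection{Some examples}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
With $\zeta=x+\rmi y$, Eq.~\eqref{eq:quadratic} reads
\[
\dot\zeta=(1+\rmi\kappa)z\zeta+\varepsilon,\qquad \dot z=1-|\zeta|^2.
\]
This is \eqref{eq:system} with
\[
g=1-\rme^{2\rho},\qquad P=\rme^{-\rho},\qquad Q=0,\qquad \Omega=-\rme^{-\rho}.
\]
The hypotheses of Theorem \ref{thm:main} hold at $\rho_c=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
A small change of the coefficients of a quadratic field is $C^1$-small on any given compact set. So Theorem \ref{thm:quadratic} gives a non-empty open set of universal fields.

For an affine field $\dot p=Ap+b$, the time average of a periodic orbit is an equilibrium. After translating it to the origin, the orbit lies in the invariant plane of a pair of imaginary eigenvalues of $A$. It is an ellipse, and hence unknotted.
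\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Write $r=\rme^\rho$. The field \eqref{eq:ball} has the form \eqref{eq:system} with
\[
g=1-2r^2-z^2,\qquad P=\frac{1-r^2-2z^2}{r},\qquad Q=rz,\qquad \Omega=-\frac{1-2r^2-2z^2}{r}.
\]
The hypotheses of Theorem \ref{thm:main} hold on the circle $r^2=\tfrac12$, $z=0$, which lies in the open unit ball. Furthermore,
\[
\operatorname{div}V=-4\,a\cdot p+4\,a\cdot p=0,\qquad V\cdot p=(a\cdot p)(1-|p|^2).
\]
Finally, $\Delta V$ is a constant vector, so it is the gradient of a linear pressure.
\end{proof}

As a last example, consider the rate equations of an optically injected semiconductor laser \cite{laser},
\[
\dot E=\varepsilon+\bigl(\tfrac12(1+\rmi\kappa)n-\rmi\omega\bigr)E,\qquad
\dot n=-2b_1n-(1+2b_2n)(|E|^2-1),
\]
where $E\in\mathbb C$ and $n\in\R$. For $\omega=b_1=b_2=0$ and $z=n/2$ they have the form \eqref{eq:system} with $g=\tfrac12(1-\rme^{2\rho})$ and $P=\rme^{-\rho}$. By Theorem \ref{thm:main} they are universal for a non-empty open set of parameters with $b_1,b_2>0$. The argument requires a large linewidth enhancement factor $\kappa$ and says nothing about the values of $\kappa$ that occur in experiments.

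\end{document}
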